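# Sharp thresholds for variable selection with external information under arbitrary designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider support recovery in Gaussian linear regression when external information splits the variables into blocks, each with its own $\ell_0$ penalty. Known guarantees for correlated designs lose constant factors relative to the orthonormal case. We show that this loss can be removed. For every design, the block $\ell_0$ selector attains the orthonormal beta-min threshold and error exponents, once the signal is scaled by a lower conditional eigenvalue of the design. No incoherence, restricted isometry or upper eigenvalue condition is needed, and no procedure has a better uniform threshold. The eigenvalue is taken over models larger than the true one by a slowly diverging factor, and a bounded factor does not suffice. When it is taken only over an arbitrary set of candidate models, we find the exact first-order threshold of the selector, which is larger. The results sharpen the main theorems of Rognon-Vael, Rossell and Zwiernik (2025) and correct their condition on the penalties.

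*Keywords:* high-dimensional statistics, $\ell_0$ penalty, best subset selection, minimax threshold, transfer learning.

## 1 Introduction

Earlier studies and annotations often indicate that some covariates are more likely than others to affect a response. Such information can be used by grouping the covariates and penalizing the groups differently. Its benefit enters through logarithms of group sizes, so it often amounts to a constant factor in the required sample size. Measuring that benefit calls for a theory with exact constants.

We work with the model
$$y=X\beta^*+\epsilon,\qquad \epsilon\sim N(0,I_n),$$
where $X\in\mathbb R^{n\times p}$ is fixed and the variables are split into blocks $B_1,\dots,B_b$. Block $j$ has $q_j$ inactive variables and $s_j$ active ones, with coefficients at least $\beta^*_{\min,j}$ in absolute value. Rognon-Vael, Rossell and Zwiernik (2025), henceforth RRZ, study the selector that charges $\kappa_j$ for each variable taken from $B_j$. Their Theorem 3.3 asserts consistency when, for all $j$,
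$$\kappa_j-\ln q_j\to\infty,\qquad \sqrt{\tfrac{1-\gamma}{6}\,n\rho(X)}\;\beta^*_{\min,j}-\sqrt{\kappa_j}-\sqrt{\ln s_j}\to\infty. \tag{1}$$
Here $\rho(X)$ is a conditional eigenvalue defined in Section 2, and $\gamma=\frac12(1+\max_j\ln q_j/\kappa_j)$. The factor $(1-\gamma)/6$ is below $1/12$, and it vanishes as the penalties approach their smallest useful values.

Our main result replaces $(1-\gamma)/6$ by $1/2$, which is the constant for orthonormal designs. It applies when the candidates are all full-rank models, and more generally when the eigenvalue is taken over moderately large models. We also determine what happens without this proviso. For one block, $\ln s_1=o(\ln p)$ and the best penalty, the sufficient conditions compare as follows.

| Result | $n\rho\,\beta_{\min}^{*2}/\ln p$ must exceed | Optimality |
|---|---|---|
| RRZ, Theorem 3.3 | 48 | |
| Theorem 3.4, any candidate set | 8 | sharp for the $\ell_0$ selector |
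| Theorem 3.1 | 2 | sharp among all procedures |

The related literature falls into two groups. For general designs, Wainwright (2009), Shen et al. (2012), Guo et al. (2020), Roy et al. (2023), Gao and Aragam (2025) and Zhang et al. (2026) obtain thresholds for subset selection up to constant factors. Rognon-Vael and Rossell (2025) give a Bayesian version of (1), again with the factor $(1-\gamma)/6$.

Exact constants are known under strong restrictions on the design. These include the sequence model (Butucea et al., 2018), independent Gaussian designs (Roy et al., 2022), designs with a small restricted isometry constant (Ndaoud, 2020), and sparse Gram matrices with random signals (Jin et al., 2014). To our knowledge, the results below are new for general designs even when $b=1$.

Section 2 sets up the selector and the design quantities. Section 3 gives sufficient and necessary conditions. Section 4 treats oracle-free penalties and transfer learning, and Section 5 lists open questions. All proofs are in the Supplementary Material.

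**Notation.** Let $V=\{1,\dots,p\}$ and $\mu=X\beta^*$. The support of $\beta^*$ is $S$, and $s=|S|$, $S_j=S\cap B_j$, $p_j=|B_j|=q_j+s_j$. The set $\mathfrak B$ consists of the vectors with support $S$ that obey the bounds $\beta^*_{\min,j}$. For $M\subseteq V$, $P_M$ is the orthogonal projection on the span of the columns $X_M$. For numbers $x_1,\dots,x_b$ and $A\subseteq V$, we write $x(A)=\sum_jx_j|A\cap B_j|$.

## 2 Externally-informed penalties

As in RRZ, $b$ is fixed, $s_j,q_j\ge1$, $X_S$ has full column rank, and the set $\mathcal M$ of candidate models contains $S$. We take $\kappa_j\ge1$. Limits are as $n\to\infty$, and the other quantities may depend on $n$. Define
$$C(M)=\tfrac12\|P_My\|^2-\kappa(M),\qquad NC(M)=\frac{e^{C(M)}}{\sum_{M'\in\mathcal M}e^{C(M')}},$$
and let $\hat S^{ei}$ maximize $C$ over $\mathcal M$. The selector is *consistent* if $P(\hat S^{ei}=S)\to1$ uniformly over $\mathfrak B$. It is *strongly consistent* if $\mathbb E\,NC(S)\to1$ uniformly over $\mathfrak B$, a notion studied by Rossell (2022). Strong consistency implies consistency.

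For a family $\mathcal N$ of models, put
$$\rho(\mathcal N)=\min_{M\in\mathcal N,\;M\not\supseteq S}\lambda_{\min}\big(n^{-1}X_{S\setminus M}^\top(I-P_M)X_{S\setminus M}\big).$$
RRZ use $\rho(X)=\rho(\mathcal M)$. For an integer $L\ge1$ or $L=\infty$, we use
$$\rho_L=\rho\big(\{M\subseteq V:\ \kappa(M\setminus S)\le L^2\kappa(S)\}\big).$$
When $b=1$, this involves the models with at most $L^2s$ inactive variables.

Redundant inactive columns can be deleted from $M$ without changing $P_M$. Hence $\rho_L\ge\rho(X)$ whenever $\mathcal M$ contains the full-rank models of this family. In particular, **if $\mathcal M$ is the set of all full-rank models, then $\rho_L\ge\rho_\infty=\rho(X)$ for every $L$.**

The quantity $\rho_L$ is bounded below by a sparse eigenvalue, so it can be of order one when $p\gg n$. In contrast, $\rho(X)=0$ as soon as $\mathcal M$ contains a model of rank $n$ that omits an active variable.

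## 3 Oracle externally-informed penalties

### 3.1 Oracle properties

We begin with the idea of the proof. A competitor of $S$ drops a set $W$ of active variables and adds a set $U$ of inactive ones. Comparing each competitor separately with $S$ pays for the choice of $U$ twice: once for the noise that $U$ fits, and once for the noise that masks $W$.

We avoid the second payment by testing all competitors that drop $W$ along one direction. The direction comes from Maurey's sampling argument (Pisier, 1981), combined with the classical nearest-point test for a convex alternative (Burnashev, 1979). The noise vectors that pass all these tests form a convex set. Convexity then lets us condition on the noise fitted by $U$ at no cost.

Our assumptions are the following.

**(B1)** For each $j$, $\ \kappa_j-\ln q_j-\frac12\ln\kappa_j\to\infty$.

**(B2)** For some $L$ with $\max_j(\kappa_j+\ln s_j)=O(L)$, and for each $j$,
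$$\sqrt{\frac{n\rho_L}{2}}\;\beta^*_{\min,j}-\sqrt{\kappa_j}-\sqrt{\ln s_j}\to\infty .$$

**Theorem 3.1.** *Let $X$ and $\mathcal M\ni S$ be arbitrary. The selector $\hat S^{ei}$ is consistent under either of the following conditions.*

*(i) B1 and B2 hold.*

*(ii) $L\to\infty$, arbitrarily slowly, and for a fixed $\omega>0$ and all $j$,*
$$\kappa_j\to\infty,\qquad \kappa_j\ge(1+\omega)\ln q_j,\qquad \sqrt{n\rho_L/2}\;\beta^*_{\min,j}\ge(1+\omega)\big(\sqrt{\kappa_j}+\sqrt{\ln s_j}\big).$$

*In both cases, strong consistency holds if the beta-min condition remains true with $\kappa_j$ replaced by $\max\{\kappa_j,\ln s_j\}$. This is automatic when $s_j\le q_j$ for all $j$.*

The theorem rests on a finite-sample bound.

**Theorem 3.2.** *Let $L\in\{7,8,\dots\}\cup\{\infty\}$ and*
$$r_j=\frac{\sqrt{n\rho_L/2}\;\beta^*_{\min,j}}{1+2/\sqrt L}-\sqrt{1+b/2}.$$
*For every $X$, every $\mathcal M\ni S$ and every $\beta^*\in\mathfrak B$,*
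$$P(\hat S^{ei}\ne S)\le15\sum_{j=1}^b\Big\{q_j\sqrt{\kappa_j}\,e^{-(1-6/L)\kappa_j}+s_j\,e^{-(r_j-\sqrt{\kappa_j})_+^2}\Big\}. \tag{2}$$
*If $L=\infty$ and $r_j\ge\sqrt{\ln q_j}+\sqrt{\ln s_j}+2$ for all $j$, the penalties $\sqrt{\kappa_j^*}=r_j/2+\ln(q_j/s_j)/(2r_j)$ give*
$$P(\hat S^{ei}\ne S)\le30\sum_{j=1}^b r_j\sqrt{q_js_j}\;e^{-r_j^2/4}. \tag{3}$$

When $X^\top X=nI$ and all subsets are candidates, the selector thresholds each $|X_i^\top y|/\sqrt n$ at $\sqrt{2\kappa_j}$. For large $L$, the exponents in (2) are, to leading order, those of its two error probabilities. The leading exponent in (3) is $n\rho\beta_{\min,j}^{*2}/8$. The oracle exponent in Theorem 3.4 of RRZ is below $n\rho\beta_{\min,j}^{*2}/96$.

The proofs use the design only through the inequality
$$\tfrac12\|(I-P_M)\mu\|^2\ge\tau(S\setminus M)\quad\text{whenever }\kappa(M\setminus S)\le L^2\kappa(S), \tag{4}$$
with $\tau_j=n\rho_L\beta_{\min,j}^{*2}/2$. Both theorems therefore hold with $n\rho_L\beta_{\min,j}^{*2}/2$ replaced by any $\tau_j$ satisfying (4). This is a block version of the separation margins of Shen et al. (2012) and Guo et al. (2020).

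Taking $b=1$ and $\mathcal M=\{M:|M|=s\}$ covers best subset selection with known sparsity. The penalty does not affect that selector and can be chosen freely in the bound.

### 3.2 Necessary conditions

Assumption B1 holds whenever $\sqrt{\kappa_j}-\sqrt{\ln q_j}\to\infty$, however slowly. Theorem 3.1 thus gives recovery, with suitable penalties and $\rho=\rho_L$, as soon as
$$\sqrt{n\rho/2}\;\beta^*_{\min,j}-\sqrt{\ln q_j}-\sqrt{\ln s_j}\to+\infty\qquad\text{for all }j. \tag{5}$$
The next result shows that this threshold, Assumption B1 and the divergence of $L$ are all needed.

**Proposition 3.3.**

*(i) Suppose that the columns in some block $B_j$ satisfy $\|X_i\|^2=n$ and $|X_i^\top X_k|\le\vartheta n$ for $i\neq k$, where $\vartheta\sqrt{\ln p_j}=O(1)$. Suppose also that*
$$\sqrt{n/2}\,\beta^*_{\min,j}-\sqrt{\ln q_j}-\sqrt{\ln s_j}\to-\infty.$$
*Then, for every selector, the smallest probability of correct recovery over the supports with block sizes $s_1,\dots,s_b$ tends to $0$. This holds even if the nonzero values are known to equal the $\beta^*_{\min,j}$.*

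*(ii) If $X^\top X=nI$ and $\mathcal M$ contains every $S\cup\{i\}$, then strong consistency implies B1.*

*(iii) Fix $L<\infty$ and $\omega>0$, and let $b=s=1$ and $n>p\to\infty$. There is a design with $\rho_L=1+1/(L^2+1)$ for every support, on which no selector is consistent uniformly over supports when $n\beta_{\min}^{*2}\le(2-\omega)\ln p$.*

Part (i) adapts the known lower bound for the sequence model (Butucea et al., 2018). Together with (5), it locates the minimax threshold over designs to within a bounded additive term. In this sense the orthonormal design is least favourable.

Part (ii) shows that the first condition in (1) is too weak for the strong consistency asserted in Theorem 3.3 of RRZ. A counterexample is an orthonormal design with $q_1\to\infty$, $\kappa_1=\ln q_1+\frac14\ln\ln q_1$ and large signals. Their proof applies a bound established for a fixed exponent $\psi<1$ with $\psi$ tending to one. A term $\frac12\ln\ln p$ also appears in the sufficient condition of Kim et al. (2012).

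Part (iii) shows that, with $L$ fixed, no procedure achieves the constant $1/2$ for all designs.

### 3.3 Restricted sets of candidate models

We now assume only what RRZ assume about the design, namely a bound on $\rho(X)=\rho(\mathcal M)$ for an arbitrary $\mathcal M$. Let
$$\theta=\max_j\frac{\ln q_j+\frac12\ln\kappa_j}{\kappa_j},\qquad \Psi_\theta(\kappa,c)=\min_{\theta\le t<1}\Big\{\frac{\kappa}{1-t}+\frac ct\Big\}.$$
Under B1, $\theta\in(0,1)$ for large $n$. Direct minimization gives
$$\Psi_\theta(\kappa,c)=\begin{cases}(\sqrt\kappa+\sqrt c)^2&\text{if }(1-\theta)\sqrt c\ge\theta\sqrt\kappa,\\[2pt] \kappa/(1-\theta)+c/\theta&\text{otherwise.}\end{cases}$$

**Theorem 3.4.** *Assume B1 and fix $\omega>0$. The selector $\hat S^{ei}$ is consistent if*
$$\tfrac12n\rho(X)\beta_{\min,j}^{*2}\ge(1+\omega)\Psi_\theta(\kappa_j,\ln s_j)\qquad\text{for all }j.$$
*It is strongly consistent if the same holds with $\Psi_\theta(\kappa_j+\ln s_j,\ln s_j)$.*

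**Proposition 3.5.** *Let $n\ge p$ and $\ell\to\infty$. For all $j$, suppose that $s_j\to\infty$ and that $(\kappa_j,\ln q_j,\ln s_j)/\ell$ has a finite limit $(\bar\kappa_j,\bar a_j,\bar c_j)$ with $0<\bar a_j<\bar\kappa_j$. Suppose that, for some $j$ and a fixed $\omega\in(0,1)$,*
$$\tfrac12n\beta_{\min,j}^{*2}\le(1-\omega)\Psi_\theta(\kappa_j,\ln s_j).$$
*Then there are $X$, $\mathcal M$ and $\beta^*\in\mathfrak B$ with $\rho(X)=1$ and $P(\hat S^{ei}=S)\to0$.*

To compare with RRZ, note that $\Psi_\theta(\kappa,c)\le(\sqrt\kappa+\sqrt c)^2/(1-\theta)$, whereas (1) requires
$$\tfrac12n\rho(X)\beta_{\min,j}^{*2}\ge 3(\sqrt{\kappa_j}+\sqrt{\ln s_j})^2/(1-\gamma).$$
If $\kappa_j-\ln q_j\ge2\ln\kappa_j$ for all $j$, then $1-\theta\ge\frac32(1-\gamma)$, and (1) implies both conditions of Theorem 3.4. If $(\kappa_j-\ln q_j)/\ln\kappa_j\to\infty$ for all $j$, the sample size needed for consistency drops by a factor of at least $6$, to first order.

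For $b=1$, optimizing the penalty gives the first-order threshold
$$\sqrt{n\rho(X)/2}\,\beta^*_{\min}=\sqrt{\ln q_1}+\sqrt{\ln(q_1s_1)}.$$

## 4 Oracle-free penalties and structural transfer learning

For sparse blocks, the optimal threshold can be reached without estimating anything. We use a block version of the corrected risk inflation criterion of Zhang and Shen (2010).

**Corollary 4.1.** *Suppose that $p_j\to\infty$ and $s_j\le p_j/2$ for all $j$. Take $\kappa_j=\ln p_j+\ln\ln p_j$ and $L=\lceil\ln p\rceil$. Then $\hat S^{ei}$ is strongly consistent whenever (5) holds with $\rho=\rho_L$.*

In the transfer learning scheme of RRZ, $B_1$ collects the variables selected in source studies and $B_2$ the rest. If the sources are independent of the target noise, Corollary 4.1 applies conditionally on them. It needs neither the empirical Bayes step nor the term $\frac12\ln n$ in the penalties of RRZ.

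For a given $\rho$, condition (5) is never more demanding than its one-block version, because $q_j\le p-s$ and $s_j\le s$. It also quantifies the gain. If $s=p^{o(1)}$ and $|B_1|=p^{a}$ with $0<a<1$, the minimax sample size needed for signals in $B_1$ is multiplied by $a+o(1)$.

## 5 Discussion

Correlation in the design affects the worst-case threshold of block $\ell_0$ selection only through $\rho_L$, provided that $L$ diverges. Three questions remain open.

- We do not know whether plain consistency holds for all designs when $\kappa_j-\ln q_j\to\infty$ but B1 fails. Strong consistency can fail there, and the window has width $o(1)$ on the scale of $\sqrt{\kappa_j}$.
- We have not found the exact minimax threshold for fixed $L$.
- The proofs use Gaussian noise of known variance, and they do not address computation.

---

# SUPPLEMENTARY MATERIAL

## S1 Auxiliary results

We use three standard Gaussian facts (Boucheron et al., 2013).

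- The tail bound $P\{\chi^2_k>(\sqrt k+\sqrt{2x})^2\}\le e^{-x}$.
- The maximum of finitely many jointly Gaussian standard normal variables has variance at most one.
- The Sudakov–Fernique inequality: among centred Gaussian vectors, larger increment variances give a larger expected maximum.

We also use $\sum_{A\ne\emptyset}\prod_{i\in A}x_i\le\exp(\sum_ix_i)-1$ for $x_i\ge0$.

Write each model as $M=(S\setminus W)\cup U$ with $W\subseteq S$ and $U\subseteq V\setminus S$. Put
$$Q=S\cup U,\qquad \xi_U=(P_Q-P_S)\epsilon,\qquad d_{W,U}=\|(P_Q-P_M)y\|.$$
Since $P_S\mu=\mu$,
$$R(M):=e^{C(M)-C(S)}=e^{\|\xi_U\|^2/2-\kappa(U)}\;e^{\kappa(W)-d_{W,U}^2/2}. \tag{S1}$$
An error requires $R(M)\ge1$ for some $M\neq S$. Moreover, $1-NC(S)\le\min\{1,\sum_{M\ne S}R(M)\}$.

Let $A_U$ be the event that $\|\xi_{U'}\|^2\le6\kappa(U')$ for all $U'\subseteq U$, and let $A=A_{V\setminus S}$.

**Lemma S1.** *We have $P(A^c)\le\exp(\sum_jq_je^{-\kappa_j})-1$, and*
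$$\mathbb E\big[e^{\|\xi_U\|^2/2}1_{A_U}\big]\le\prod_j(5\sqrt{\kappa_j})^{|U\cap B_j|}.$$

*Proof.* Since $|U|\le\kappa(U)$ and $(1+\sqrt2)^2<6$, the tail bound gives $P\{\|\xi_U\|^2>6\kappa(U)\}\le e^{-\kappa(U)}$. Summing over $U\ne\emptyset$ proves the first claim.

For the second, add the variables of $U$ one at a time, in the order of their penalties $k_1\le\dots\le k_u$. Let $\zeta_l^2$ be the resulting increments of $\|\xi\|^2$. They are independent, and each is $\chi_1^2$ or zero. On $A_U$ we have $\sum_{l\le m}\zeta_l^2\le6\sum_{l\le m}k_l$ for all $m$. Summation by parts with the nonincreasing weights $1/k_l$ gives $\sum_l\zeta_l^2/k_l\le6u$. Hence
$$1_{A_U}\le\prod_l\exp\{\tfrac12-\zeta_l^2/(12k_l)\}.$$
Finally, $\mathbb E\exp\{\zeta_l^2/2-\zeta_l^2/(12k_l)\}\le\sqrt{6k_l}$ and $\sqrt{6e}<5$. ∎

**Lemma S2.** *Let $\emptyset\ne\mathcal V\subseteq\mathbb R^n$. Suppose that every average of $L$ elements of $\mathcal V$, with repetitions allowed, has squared norm at least $m$. Then there is $g\in\operatorname{span}\mathcal V$ such that any orthogonal projection $\Pi$ whose range contains $g$ satisfies*
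$$\|\Pi v\|^2\ge m-\|v\|^2/L\qquad\text{for all }v\in\mathcal V.$$

*Proof.* Let $K$ be the closed convex hull of $\{(v,\|v\|^2):v\in\mathcal V\}$, and let $\phi(g,r)=\|g\|^2+r/L$. For independent draws $v_1,\dots,v_L$ from a finitely supported law on $\mathcal V$,
$$m\le\mathbb E\Big\|\frac1L\sum_lv_l\Big\|^2\le\|\mathbb Ev_1\|^2+\frac{\mathbb E\|v_1\|^2}{L}.$$
Thus $\phi\ge m$ on $K$. Since $r\ge0$ on $K$, the function $\phi$ has compact sublevel sets there and attains its minimum at some $(g,r)$. The first-order condition in the direction of $(v,\|v\|^2)$ is
$$2\langle g,v-g\rangle+(\|v\|^2-r)/L\ge0.$$
Therefore
$$\|\Pi v\|^2\ge2\langle g,v\rangle-\|g\|^2\ge\phi(g,r)-\|v\|^2/L.\qquad∎$$

The next lemma lets each block keep its own threshold.

**Lemma S3.** *Let $\Pi_1,\dots,\Pi_b$ be orthogonal projections with increasing ranges. Let $0<t_1\le\dots\le t_b<1$ and $\lambda_j=1/t_j-1$. Suppose that, for some $\Gamma,\Gamma'\ge0$ and all $l$,*
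$$\tfrac12\|\Pi_lv\|^2\ge\sum_{j\le l}T_j-\Gamma,\qquad \tfrac12\|\Pi_lz\|^2\le\sum_{j\le l}H_j+\Gamma'.$$
*Put $\Delta=\sum_jH_j+\Gamma'-\frac12\|\Pi_bz\|^2\ge0$. Then*
$$\tfrac12\|\Pi_b(v-z)\|^2\ge\sum_j\{(1-t_j)T_j-\lambda_jH_j\}-\Gamma-\lambda_1\Gamma'+\lambda_b\Delta.$$

*Proof.* Set $\Pi_0=0$, $v_j=(\Pi_j-\Pi_{j-1})v$ and $z_j=(\Pi_j-\Pi_{j-1})z$. Then
$$\|v_j-z_j\|^2\ge(1-t_j)\|v_j\|^2-\lambda_j\|z_j\|^2.$$
Both sequences of weights are positive and nonincreasing. Summation by parts gives
$$\tfrac12\sum_j(1-t_j)\|v_j\|^2\ge\sum_j(1-t_j)T_j-\Gamma,\qquad \tfrac12\sum_j\lambda_j\|z_j\|^2\le\sum_j\lambda_jH_j+\lambda_1\Gamma'-\lambda_b\Delta .$$
Subtracting the second inequality from the first proves the claim. ∎

## S2 Proofs of Section 3

### S2.1 The main estimate

Put $c_b=\sqrt{1+b/2}$ and $c_L=1+2/\sqrt L$.

**Proposition S4.** *Let $7\le L<\infty$ and assume (4). Let $h_j\ge c_b^2$ satisfy $c_L(\sqrt{\kappa_j}+\sqrt{h_j})\le\sqrt{\tau_j}$ for all $j$. Define*
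$$x_j=(\sqrt{h_j}-c_b)^2,\qquad \alpha=\sum_jq_j\sqrt{\kappa_j}e^{-(1-6/L)\kappa_j},\qquad \nu=\sum_js_je^{-x_j}.$$

*(a) $P(\hat S^{ei}\ne S)\le15(\alpha+\nu)$.*

*(b) If also $2c_L\sqrt{h_j}\le\sqrt{\tau_j}$ for all $j$, then $\mathbb E[1-NC(S)]\le15(\alpha+\sqrt\nu)$.*

*Proof.* Let $t_j=\sqrt{h_j/\tau_j}$ and $\lambda_j=1/t_j-1$. Relabel the blocks so that $t_1\le\dots\le t_b$. By assumption,
$$(1-t_j)\tau_j-\lambda_jh_j=(\sqrt{\tau_j}-\sqrt{h_j})^2\ge(1+2/L)\kappa_j+4h_j/L. \tag{S2}$$
Put $\lambda'=\lambda_b/(1+2/L)>0$. In case (b), $\lambda_b\ge2c_L-1$, so $\lambda'\ge1$. For $W\subseteq S$, write $W^l=W\cap(B_1\cup\dots\cup B_l)$.

**Step 1: test directions.** For $\emptyset\ne W\subseteq S$, let $\mathcal V_W$ be the set of vectors $f-\mu$ with two properties:

- $f-\mu$ is orthogonal to the columns of $X_{S\setminus W}$;
- $f\in\operatorname{span}X_{(S\setminus W)\cup U}$ for some $U\subseteq V\setminus S$ with $\kappa(U)\le L\kappa(S)$.

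An average of $L$ such vectors has the same form with $\kappa(U)\le L^2\kappa(S)$. By (4), its squared norm is at least $2\tau(W)$. Let $g_W$ be the vector given by Lemma S2, and put $g_\emptyset=0$. Note that $g_W$ is orthogonal to $X_{S\setminus W}$.

Let $\Pi_W$ be the projection on $\operatorname{span}\{g_{W^1},\dots,g_{W^b}\}$. It is nonrandom and has rank at most $b$. The ranges of $\Pi_{W^1},\dots,\Pi_{W^b}$ increase.

**Step 2: a convex set of typical noise vectors.** For $\delta\in(0,1/2]$, define
$$F(z)=\sum_{\emptyset\ne W\subseteq S}e^{\|\Pi_Wz\|^2/2-h(W)},$$
$$G=\big\{z:\ F(z)\le\delta,\ \ \|(P_S-P_{S\setminus W})z\|^2\le4h(W)\text{ for all }W\subseteq S\big\}.$$
The set $G$ is closed and convex. For $W\ne\emptyset$ we have
$$\sqrt{h(W)}\ge\sqrt{x(W)}+c_b,\qquad h(W)\ge x(W)+|W|.$$
Since $\chi_2^2/2$ is a standard exponential variable, the first inequality gives
$$\mathbb E\min\{1,e^{\chi_b^2/2-h(W)}\}=P\{\chi^2_{b+2}>2h(W)\}\le e^{-x(W)}.$$
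The second gives $P\{\chi^2_{|W|}>4h(W)\}\le e^{-x(W)}$.

Both $\|\Pi_W\epsilon\|^2$ and $\|\Pi_WP_S\epsilon\|^2$ are stochastically dominated by $\chi_b^2$. Markov's inequality applied to $\min\{1,F\}$, with a union bound for the other constraints, yields
$$\max\{P(\epsilon\notin G),\,P(P_S\epsilon\notin G)\}\le(1+1/\delta)(e^\nu-1). \tag{S3}$$

**Step 3: a deterministic inequality.** Fix $U$ with $\kappa(U)\le L\kappa(S)$, and suppose that $A_U$ holds. Let $z\in G$ satisfy $P_Qz=P_Q\epsilon$, and put $z^\perp=(I-P_Q)z$. We claim that, for every $W\neq\emptyset$,
$$\kappa(W)-\tfrac12d_{W,U}^2-\tfrac12\|z^\perp\|^2\le\frac{6\kappa(U)}L-\lambda'\Delta_W, \tag{S4}$$
where $\Delta_W=h(W)-\frac12\|\Pi_Wz\|^2$. Note that $\Delta_W>0$ because $F(z)<1$.

Let $v=P_My-\mu$ and $\bar v=(I-P_{S\setminus W})v$. Since $z-v=z^\perp+(P_Q-P_M)y$,
$$D:=\tfrac12\|z-v\|^2=\tfrac12d_{W,U}^2+\tfrac12\|z^\perp\|^2.$$
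Next, $\bar v=\xi_U+(P_S-P_{S\setminus W})z-(P_Q-P_M)y$, and the first two terms are orthogonal. Hence
$$\Gamma:=\frac{\|\bar v\|^2}{2L}\le\frac{6\kappa(U)+4h(W)+2D}{L}. \tag{S5}$$

For $\emptyset\ne W'\subseteq W$, the vector $(I-P_{S\setminus W'})v$ belongs to $\mathcal V_{W'}$. Its norm is at most $\|\bar v\|$, and it has the same inner product with $g_{W'}$ as $v$. Lemma S2, applied to the projection on $g_{W'}$, therefore gives
$$\tfrac12\|\Pi_{W^l}v\|^2\ge\tau(W^l)-\Gamma\qquad\text{for all }l.$$
Also, $\frac12\|\Pi_{W^l}z\|^2\le h(W^l)$ because $z\in G$.

Apply Lemma S3 with $T_j=\tau_j|W\cap B_j|$, $H_j=h_j|W\cap B_j|$ and $\Gamma'=0$. Together with (S2), it gives
$$D\ge(1+2/L)\kappa(W)+4h(W)/L-\Gamma+\lambda_b\Delta_W.$$
Inserting (S5) and dividing by $1+2/L$ proves (S4).

**Step 4: conditioning.** Let $Z_U$ be the maximum of $e^{\kappa(W)-d_{W,U}^2/2}$ over $W\subseteq S$ in case (a), and the sum of these terms in case (b). Both $Z_U$ and $1_{A_U}$ are functions of $P_Q\epsilon$. We claim that, on $A_U$,
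$$Z_U\,P(\epsilon\in G\mid P_Q\epsilon)\le2e^{6\kappa(U)/L}. \tag{S6}$$
If $\kappa(U)>L\kappa(S)$, this follows from $Z_U\le2^se^{\kappa(S)}\le e^{2\kappa(S)}$.

Otherwise, consider the closed convex set
$$\{w\in\operatorname{range}(I-P_Q):\ P_Q\epsilon+w\in G\}.$$
We may assume that it is nonempty. Let $z^\perp$ be its point of smallest norm. The set lies in the half-space $\{w:\langle w,z^\perp\rangle\ge\|z^\perp\|^2\}$. Since $(I-P_Q)\epsilon$ is independent of $P_Q\epsilon$,
$$P(\epsilon\in G\mid P_Q\epsilon)\le e^{-\|z^\perp\|^2/2}.$$

Apply (S4) to $z=P_Q\epsilon+z^\perp$. The same $z$ serves for all $W$, and the term $W=\emptyset$ of $Z_U$ equals one. In case (a), the left side of (S6) is therefore at most $e^{6\kappa(U)/L}$. In case (b), $\lambda'\ge1$, so it is at most $\{1+F(z)\}e^{6\kappa(U)/L}$. This proves (S6).

**Step 5: summation.** By (S6) and Lemma S1,
$$\sum_{U\ne\emptyset}\mathbb E\big[e^{\|\xi_U\|^2/2-\kappa(U)}Z_U\,1_{A_U}1_{\{\epsilon\in G\}}\big]\le2(e^{5\alpha}-1). \tag{S7}$$
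For $U=\emptyset$, suppose that $P_S\epsilon\in G$ and apply (S4) with $z=P_S\epsilon$. This gives $R(S\setminus W)<1$ for all $W\ne\emptyset$. In case (b), it also gives $\sum_{W\ne\emptyset}R(S\setminus W)\le\delta$.

For (a), we may assume that $\alpha+\nu\le1/15$. Take $\delta=1/2$. Then (S1), (S3), (S7), Lemma S1 and Markov's inequality give
$$P(\hat S^{ei}\ne S)\le6(e^\nu-1)+(e^\alpha-1)+2(e^{5\alpha}-1)\le15(\alpha+\nu),$$
where we used $e^x-1\le1.2x$ on $[0,1/3]$.

For (b), we may assume that $\alpha+\sqrt\nu\le1/15$. Take $\delta=\sqrt\nu$. In the same way,
$$\mathbb E[1-NC(S)]\le\delta+2.4(1+1/\delta)\nu+13.2\alpha\le15(\alpha+\sqrt\nu).\qquad∎$$

### S2.2 Proof of Theorem 3.2

We have $(I-P_M)\mu=(I-P_M)X_{S\setminus M}\beta^*_{S\setminus M}$. Hence (4) holds with $\tau_j=n\rho_L\beta_{\min,j}^{*2}/2$.

Let $L<\infty$. If $r_j\le\sqrt{\kappa_j}$ for some $j$, then (2) is trivial. Otherwise, apply Proposition S4(a) with $\sqrt{h_j}=r_j+c_b-\sqrt{\kappa_j}$. The case $L=\infty$ follows by letting $L\to\infty$ with $n$ fixed, since $\rho_L=\rho_\infty$ for large $L$.

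For (3), the assumption on $r_j$ gives $1\le\sqrt{\kappa_j^*}\le r_j$. Expanding the squares,
$$\kappa_j^*-\ln q_j=(r_j-\sqrt{\kappa_j^*})^2-\ln s_j\ge r_j^2/4-\tfrac12\ln(q_js_j).$$
Substituting in (2) gives (3). ∎

### S2.3 Proof of Theorem 3.1

If $L=\infty$, replace it by a finite value so large that $\rho_L=\rho_\infty$ and $L\ge n+\max_j(\kappa_j+\ln s_j)$.

Under either (i) or (ii), $\alpha\to0$ and
$$\sqrt{\tau_j}/c_L-\sqrt{\kappa_j}-\sqrt{\ln s_j}\to\infty.$$
For (i), this uses $\kappa_j/L=O(1)$ and $(\sqrt{\kappa_j}+\sqrt{\ln s_j})/\sqrt L=O(1)$. The right side of (2) then tends to zero.

Under the additional condition,
$$g:=\min_j\Big\{\sqrt{\tau_j}/c_L-\sqrt{\max\{\kappa_j,\ln s_j\}}-\sqrt{\ln s_j}\Big\}\to\infty.$$
For large $n$, Proposition S4(b) applies with $\sqrt{h_j}=\sqrt{\ln s_j}+g/2$. For this choice, $\nu\le b\,e^{-(g/2-c_b)^2}\to0$. ∎

### S2.4 Proof of Proposition 3.3

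**Part (i).** Write $\beta=\beta^*_{\min,j}$. Fix the coefficients outside $B_j$. Draw $S_j$ uniformly among the subsets of $B_j$ of size $s_j$, and set its coefficients to $\beta$. Maximum likelihood has the largest average success probability. It can succeed only if no exchange of $i\in S_j$ for $k\in B_j\setminus S_j$ increases the likelihood.

With $Z_i=X_i^\top\epsilon/\sqrt n$, such an exchange changes the log-likelihood by at least
$$\sqrt n\beta(Z_k-Z_i)-(1+\vartheta)n\beta^2.$$
Success thus requires
$$T:=\max_{k\in B_j\setminus S_j}Z_k+\max_{i\in S_j}(-Z_i)\le(1+\vartheta)\sqrt n\beta.$$

The expected maximum of $N$ independent standard normal variables is at least $\sqrt{2\ln N}-c_0$, for an absolute constant $c_0$. We may take $\vartheta\le1$. The Sudakov–Fernique inequality then gives
$$\mathbb ET\ge(1-\vartheta)(\sqrt{2\ln q_j}+\sqrt{2\ln s_j})-2c_0.$$
Hence $\mathbb ET-(1+\vartheta)\sqrt n\beta\to\infty$, uniformly in $S_j$. Since $\operatorname{Var}T\le4$, Chebyshev's inequality proves the claim.

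**Part (ii).** For $i\in B_j\setminus S$, the variables $Y_i=R(S\cup\{i\})=e^{Z_i^2/2-\kappa_j}$ are independent and identically distributed. Strong consistency implies $\sum_iY_i\to0$ in probability. Therefore $(\mathbb Ee^{-Y_i})^{q_j}\to1$, and so $q_j\mathbb E(1-e^{-Y_i})\to0$. On the other hand,
$$\mathbb E(1-e^{-Y_i})\ge\tfrac12\mathbb E\big[Y_i1_{\{Y_i\le1\}}\big]=e^{-\kappa_j}\sqrt{\kappa_j/\pi}.$$
Thus $q_j\sqrt{\kappa_j}e^{-\kappa_j}\to0$, which is B1.

**Part (iii).** Let $X_i=\sqrt n(\mathbf e_i+\mathbf e_{p+1})$, where the $\mathbf e_i$ are the standard basis vectors. The squared distance from $X_i$ to the span of $k$ other columns is $n\{1+1/(k+1)\}$. This gives the stated value of $\rho_L$.

When the nonzero coefficient equals $\beta^*_{\min}$, the coordinate $y_{p+1}$ is independent of the others and its law does not depend on the support. The experiment is therefore equivalent to the orthonormal one, and Part (i) applies. ∎

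### S2.5 Proof of Theorem 3.4

Put
$$a_j=\ln q_j,\qquad f_j=\kappa_j-a_j-\tfrac12\ln\kappa_j,\qquad \tau_j=n\rho(X)\beta_{\min,j}^{*2}/2.$$
Then $f_j\to\infty$, $a_j\le\theta\kappa_j$ and $f_j\ge(1-\theta)\kappa_j$. Let $\kappa_j'=\kappa_j$ for the first claim, and $\kappa_j'=\kappa_j+\ln s_j$ for the second.

**Choice of weights.** Let $t_j^0$ attain $\Psi_\theta(\kappa_j',\ln s_j)$. For a fixed small $\eta>0$, set
$$\lambda_j=\min\{(1-\eta)(1/t_j^0-1),\,1/\eta\},\qquad t_j=\frac1{1+\lambda_j},\qquad h_j=(1+\eta)\ln s_j+\eta^2\kappa_j.$$
Then $1-t_j\ge(1-\eta)(1-t_j^0)$ and $1/t_j\le\min\{1/t_j^0,1+1/\eta\}$. It follows that
$$\frac{\kappa_j'+\eta^2\kappa_j}{1-t_j}+\frac{h_j}{t_j}\le\{1+O(\eta)\}\,\Psi_\theta(\kappa_j',\ln s_j),$$
with an absolute implied constant. For $\eta$ small enough, depending only on $\omega$, we obtain
$$(1-t_j)\tau_j-\lambda_jh_j\ge\kappa_j'+\eta^2\kappa_j. \tag{S8}$$
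Order the blocks by increasing $t_j$, and define $W^l$ as before.

**A typical event.** Let $g_{W,U}=(I-P_{(S\setminus W)\cup U})\mu$. Let $\Pi_{W,U}$ be the projection on $\operatorname{span}\{g_{W^l,U}:l\le b\}$. Consider the event
$$E=\big\{\tfrac12\|\Pi_{W,U}\epsilon\|^2\le h(W)+(1+\eta)a(U)\ \text{ for all }U\text{ and all }W\ne\emptyset\big\}.$$
The constant $c_\eta=\mathbb E\exp\{\chi_b^2/(2+2\eta)\}$ is finite, and $\sum_Ue^{-a(U)}\le e^b$. By Markov's inequality and a union bound,
$$P(E^c)\le c_\eta e^b\Big[\exp\Big(\sum_je^{-\eta^2\kappa_j/(1+\eta)}\Big)-1\Big]\to0.$$

**Comparison with each candidate.** Let $M\in\mathcal M$ have $W\neq\emptyset$. For $W'\subseteq W$, the vector $g_{W',U}$ lies in the range of $P_Q-P_M$. It equals $(I-P_M)X_W\beta'$ for some $\beta'$ that agrees with $\beta^*$ on $W'$. Hence $\|g_{W',U}\|^2\ge2\tau(W')$. Since $\langle g_{W',U},\mu\rangle=\|g_{W',U}\|^2$,
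$$\tfrac12\|\Pi_{W^l,U}\mu\|^2\ge\tau(W^l),\qquad d_{W,U}\ge\|\Pi_{W,U}(\mu+\epsilon)\|.$$

On $E$, apply Lemma S3 with $v=\mu$, $z=-\epsilon$, $\Gamma=0$ and $\Gamma'=(1+\eta)a(U)$. Because $\lambda_1\le(1-\eta)(1-\theta)/\theta$, we have $\lambda_1\Gamma'\le(1-\eta^2)f(U)$. Together with (S8), this gives
$$\tfrac12d_{W,U}^2\ge\kappa'(W)+\eta^2\kappa(W)-(1-\eta^2)f(U).$$
By (S1), on $E$,
$$R(M)\le Y_U\,e^{\kappa(W)-\kappa'(W)-\eta^2\kappa(W)},\qquad Y_U:=e^{\|\xi_U\|^2/2-\kappa(U)+(1-\eta^2)f(U)}.$$
This bound also holds when $W=\emptyset$.

**Conclusion.** Let $Y=\sum_{U\ne\emptyset}Y_U$. By Lemma S1, $P(A)\to1$ and
$$\mathbb E[Y1_A]\le\exp\Big(5\sum_je^{-\eta^2f_j}\Big)-1\to0.$$
So $Y\to0$ in probability. On $E\cap\{Y<1\}$, every $M\in\mathcal M\setminus\{S\}$ has $R(M)<1$, which proves consistency.

When $\kappa_j'=\kappa_j+\ln s_j$, on $E$ we have
$$\sum_{M\in\mathcal M\setminus\{S\}}R(M)\le(1+Y)\exp\Big(\sum_je^{-\eta^2\kappa_j}\Big)-1.$$
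The right side tends to zero in probability, which proves strong consistency. All bounds are uniform over $\mathfrak B$. ∎

### S2.6 Proof of Proposition 3.5

**Parameters.** Let $k$ maximize $\bar a_k/\bar\kappa_k$, and call the maximum $\bar\theta$. Then $\theta\to\bar\theta$. Put
$$\lambda=1/\bar\theta-1,\qquad \bar\Psi=\Psi_{\bar\theta}(\bar\kappa_j,\bar c_j),\qquad x^*=\frac{(\bar\kappa_j-\lambda^2\bar c_j)_+}{\lambda(1+\lambda)}.$$
The explicit formula for $\Psi$ gives
$$\sqrt{\bar\Psi}=\sqrt{\bar c_j+x^*}+\sqrt{\bar\kappa_j-\lambda x^*},$$
and both terms are positive. Choose $\bar\tau$ with $\max\{(1-\omega)\bar\Psi,\ \bar c_j+x^*\}<\bar\tau<\bar\Psi$. The inequality
$$m^2<\bar\kappa_j-\lambda x,\qquad m:=\sqrt{\bar\tau}-\sigma\sqrt{\bar c_j}-\sqrt{(1-\sigma^2)x}, \tag{S9}$$
holds at $x=x^*$ and $\sigma^2=\bar c_j/(\bar c_j+x^*)$. By continuity, it also holds for some $\sigma\in(0,1)$ and $x=u\bar a_k/w$, where $u$ and $w$ are fixed positive integers.

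**Construction.** Let $\varphi=\sqrt{(1-\sigma^2)/(uw)}$. Define
$$X_i=\frac{\sqrt n}{\sigma}\mathbf e_i\quad(i\in S_j),\qquad X_l=\sqrt n\,\mathbf e_l+\varphi\sum_{i\in S_j}X_i\quad(l\in B_k\setminus S),$$
and let $X_i=\sqrt n\,\mathbf e_i$ for all other $i$.

Let $\mathcal M$ consist of $S$ and the models with $W\subseteq S_j$, $|W|=w$, $U\subseteq B_k\setminus S$ and $|U|=u$. Set the coefficients on $S_j$ to $\sqrt{2\bar\tau\ell/n}$, which exceeds $\beta^*_{\min,j}$ for large $n$. Choose the other active coefficients in any way allowed by $\mathfrak B$.

The least squares estimate $\hat\beta$ in the model $Q=S\cup U$ satisfies
$$\sqrt n\,\hat\beta_i=\sqrt{2\bar\tau\ell}+\sigma\epsilon_i-\varphi\sum_{l\in U}\epsilon_l,\qquad i\in S_j.$$
The covariance matrix of $\sqrt n\hat\beta_W$ is therefore $\Sigma=\sigma^2I+(1-\sigma^2)\mathbf 1\mathbf 1^\top/w$. Its largest eigenvalue is $1$, with eigenvector $\mathbf 1$. The block inversion formula gives
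$$\Sigma^{-1}=n^{-1}X_W^\top(I-P_M)X_W,\qquad d_{W,U}^2=n\hat\beta_W^\top\Sigma^{-1}\hat\beta_W.$$
In particular, $\rho(X)=1$.

**Failure.** Let $W$ index the $w$ smallest $\epsilon_i$ in $S_j$, and let $U$ index the $u$ largest $\epsilon_l$ in $B_k\setminus S$. After division by $\sqrt{2\ell}$, these values converge in probability to $-\sqrt{\bar c_j}$ and $\sqrt{\bar a_k}$, respectively. Hence
$$\frac{d_{W,U}^2}{2\ell}\to wm^2,\qquad \frac{\|\xi_U\|^2}{2\ell}\to u\bar a_k$$
in probability. By (S1) and (S9),
$$\frac{\ln R(M)}{w\ell}\to\bar\kappa_j-\lambda x-m^2>0$$
in probability. Thus $P(\hat S^{ei}=S)\to0$. ∎

## S3 Proof of Corollary 4.1

We have $q_j\sqrt{\kappa_j}e^{-\kappa_j}\le\sqrt{\kappa_j}/\ln p_j\to0$, so B1 holds. Since $q_j\ge p_j/2$, we have $\sqrt{\kappa_j}=\sqrt{\ln q_j}+o(1)$. Also, $\kappa_j+\ln s_j=O(L)$. Hence (5) implies B2. As $s_j\le q_j$, Theorem 3.1 gives strong consistency. ∎
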